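# A short proof of the rank variety theorem for modular Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drupieski and Kujawa proved that, in odd characteristic, the cohomological support variety of a finite-dimensional module over a finite-dimensional Lie superalgebra equals its rank variety. They also proved that this variety is zero exactly when the module has finite projective dimension. We prove both theorems directly in the Chevalley–Eilenberg complex. The first follows by raising one Cayley–Hamilton identity to a power of $p$. The second follows from a long exact sequence, which also bounds the projective dimension by the dimension of the even part of the Lie superalgebra.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 3$. Let $\mathfrak g=\mathfrak g_{\bar0}\oplus\mathfrak g_{\bar1}$ be a finite-dimensional Lie superalgebra over $k$, with enveloping algebra $U$. As usual, when $p=3$ the axioms include $[y,[y,y]]=0$ for odd $y$. Modules are supermodules unless stated otherwise, and $M$ denotes a nonzero finite-dimensional module.

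Let $S=k[\xi_1,\dots,\xi_n]$ be the ring of polynomial functions on $\mathfrak g_{\bar1}$, and put
$$R=\{f^p: f\in S\}=k[\xi_1^p,\dots,\xi_n^p].$$
The elements of $R$ are Chevalley–Eilenberg cocycles (see §2), so there are algebra maps
$$R\longrightarrow H^\bullet(\mathfrak g,k)\xrightarrow{\ -\otimes M\ }\operatorname{Ext}_U^\bullet(M,M).$$
Let $J(M)$ be the kernel of the composite. The *support variety* of $M$ is
$$X(M)=\{x\in\mathfrak g_{\bar1}: F(x)=0\text{ for all }F\in J(M)\}.$$
Under the isomorphism $S^{(1)}\to R$, $f^{(1)}\mapsto f^p$, this is the variety denoted $\mathcal X_{\mathfrak g}(M)^{(-1)}$ in [DK2]. Remark 5 compares it with the spectrum of the full cohomology ring.

**Theorem 1.** *The support variety equals the rank variety:*
$$X(M)=\{0\}\cup\{0\ne x\in\mathfrak g_{\bar1} : [x,x]=0\text{ and }M\text{ is not free over }k[x]/(x^2)\}.$$

**Theorem 2.** *We have $X(M)=\{0\}$ if and only if $\operatorname{projdim}_U M<\infty$. In that case $\operatorname{projdim}_U M\le\dim\mathfrak g_{\bar0}$.*

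### Previous work

The rank variety is the associated variety of Duflo and Serganova [DS]. For exterior algebras, that is, for $\mathfrak g_{\bar0}=0$, its cohomological description is due to Aramova, Avramov and Herzog [AAH]. Drupieski and Kujawa [DK1] computed $X(k)$, proved the inclusion $\supseteq$ in Theorem 1, and conjectured equality.

They then proved Theorem 1 and the equivalence in Theorem 2 in [DK2, Corollary 3.3.2 and Theorem 3.4.2]. These results are surveyed in [DK3], and analogues in characteristic $2$ appear in [DK4]. The proofs in [DK2] are the only earlier ones I know for $p\geq 3$. They run as follows.

* For Theorem 1, one reduces to the natural module of $\mathfrak{gl}(m|m)$ and uses the classification of orbits of square-zero odd matrices. A spectral sequence compares $\mathfrak g$ with the graded algebra of its Clifford filtration. That algebra is enlarged to a $p$-nilpotent restricted Lie superalgebra, and the support theory of infinitesimal unipotent supergroup schemes is applied.
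* For Theorem 2, two spectral sequences give finite generation of $\operatorname{Ext}^\bullet_U(M,N)$ for finitely generated $N$. One then uses a large central subalgebra of $U$ and a theorem of Avramov and Iyengar on Noether algebras, proved in the appendix to [DK2].

### What is new

The contribution of this note is the proofs, which use none of those ingredients and assume no result about support varieties. Apart from elementary algebra, their only input is the standard complex that computes Lie superalgebra cohomology.

The main point is Step 3 of §3. If $M$ is free over $k[x]/(x^2)$, choose an odd operator $h$ on $M$ with $xh+hx=1$. The polynomial
$$y\longmapsto\det(yh+hy)\qquad(y\in\mathfrak g_{\bar1})$$
takes the value $1$ at $x$. We show that a power of it lies in $J(M)$.

Steps 1 and 2 of §3 are cochain-level proofs of facts from [DK1]. Step 3 is related to the principle that a boundary which is invertible modulo nilpotents forces acyclicity; see, for example, [SS, §3]. Section 4 uses the familiar device of Koszul objects (see [BIK, §5]), which here are simply quotient complexes.

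## 2. The standard complex

Choose bases $e_1,\dots,e_r$ of $\mathfrak g_{\bar0}$ and $y_1,\dots,y_n$ of $\mathfrak g_{\bar1}$, with dual bases $\theta_j$ and $\xi_i$. Write $|a|$ for cohomological degree and $\bar a$ for parity. The Chevalley–Eilenberg algebra is
$$C=\Lambda(\theta_1,\dots,\theta_r)\otimes S.$$
All generators have degree $1$, the $\theta_j$ are even, the $\xi_i$ are odd, and
$$ab=(-1)^{|a||b|+\bar a\bar b}\,ba. \tag{1}$$
The differential $d$ has degree $1$, preserves parity, and satisfies the Leibniz rule
$$d(ab)=(da)b+(-1)^{|a|}a\,db.$$
On generators it is dual to the bracket. We need this only modulo the ideal $\mathfrak n=(\theta_1,\dots,\theta_r)$, where it says
$$d\xi_i\equiv0,\qquad d\theta_j\equiv Q_j \pmod{\mathfrak n}. \tag{2}$$
Here $Q_j\in S$ is the quadratic form $Q_j(x)=\tfrac12\theta_j([x,x])$. By (1) and the Leibniz rule, $d(\xi_i^\ell)=\ell\,(d\xi_i)\,\xi_i^{\ell-1}$. Hence $R$ consists of cocycles.

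For any module $V$, the complex $C(V)=C\otimes V$ has differential
$$d(c\otimes v)=dc\otimes v+(-1)^{|c|}\Big(\sum_j c\theta_j\otimes e_jv+\sum_i c\xi_i\otimes y_iv\Big). \tag{3}$$
(Some conventions replace every $\xi_i$ by $-\xi_i$. This does not change the zero set of a homogeneous ideal.) For all modules $L,N$ we have
$$H^\bullet\big(C(\operatorname{Hom}_k(L,N))\big)=\operatorname{Ext}^\bullet_U(L,N), \tag{4}$$
where $\mathfrak g$ acts on $\operatorname{Hom}_k(L,N)$ by supercommutators. Multiplication by $C$ induces the cup product action of $H^\bullet(\mathfrak g,k)$. This is the usual description of cohomology by the Koszul resolution; see [M] or [D, §§3.1–3.2].

Composition of linear maps gives products
$$(c\otimes T)(c'\otimes T')=(-1)^{\bar T\,\overline{c'}}\,cc'\otimes TT'.$$
They satisfy the Leibniz rule, because supercommutators are superderivations for composition. Thus
$$A=C(\operatorname{End}_kM)$$
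is a differential graded (dg) algebra, and $C(\operatorname{Hom}_k(M,N))$ is a right dg $A$-module.

We identify $C$ with the dg subalgebra $C\otimes 1$ of $A$. Rule (1) continues to hold for $a\in C$ and $b\in A$. On cohomology, the inclusion $C\subseteq A$ induces the cup product with $\mathrm{id}_M$, which is the map $-\otimes M$. Therefore
$$J(M)=R\cap dA. \tag{5}$$

Finally, fix a power $q=p^s$ with $s\ge1$ and $q>r$. The two-sided ideal $\mathfrak n_A=\mathfrak n\otimes\operatorname{End}_kM$ of $A$ satisfies
$$\mathfrak n_A^{\,q}=0, \tag{6}$$
because any product of more than $r$ of the $\theta_j$ is zero.

## 3. Proof of Theorem 1

Let $x\in\mathfrak g_{\bar1}$ satisfy $[x,x]=0$, so that $x^2=0$ on $M$. The following conditions are equivalent:

(i) $x\neq0$ and $M$ is free over $k[x]/(x^2)$;

(ii) $\ker(x|_M)=xM$;

(iii) $xh+hx=1$ for some odd $h\in\operatorname{End}_kM$.

Indeed, (i) and (iii) each clearly imply (ii). If (ii) holds, then $x\ne0$ because $M\ne0$. A graded complement $W$ of $\ker(x|_M)$ gives $M=W\oplus xW$ with $x$ injective on $W$. This proves (i), and setting $h(w)=0$ and $h(xw)=w$ for $w\in W$ proves (iii).

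It therefore suffices to prove the following three statements for $x\in\mathfrak g_{\bar 1}$.

**Step 1. If $[x,x]=0$ and $x\notin X(M)$, then (iii) holds.**

Let $\varepsilon\colon C\to C/\mathfrak n=S\to k$ be evaluation at $x$. By (2), this algebra map kills every $d\xi_i$ and $d\theta_j$. By the Leibniz rule it kills $dC$. So (3) gives
$$(\varepsilon\otimes1)\big(d(c\otimes T)\big)=(-1)^{|c|}\varepsilon(c)\,[x,T].$$
Thus $\varepsilon\otimes 1$ maps $dA$ into $[x,\operatorname{End}_kM]$.

Since $x\notin X(M)$, there is $F\in R\cap dA$ with $F(x)=1$. Applying $\varepsilon\otimes1$ to $F$ gives $1=[x,h]$ for some $h$. As $1$ is even and $x$ is odd, we may replace $h$ by its odd part. This is (iii).

**Step 2. If $[x,x]\ne0$, then $x\notin X(M)$.**

Choose $j$ with $Q_j(x)\ne0$. The element $Q_j$ is central by (1). By (2) and (6),
$$0=(d\theta_j-Q_j)^q=(d\theta_j)^q-Q_j^q.$$
A positive power of a coboundary is a coboundary. So $Q_j^q\in J(M)$, and it does not vanish at $x$.

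**Step 3. If (iii) holds, then $x\notin X(M)$.**

Regard $h$ as an element of $A$ of degree $0$, and put $u=dh$. By (3),
$$u\equiv a\pmod{\mathfrak n_A},\qquad\text{where}\quad a=\sum_i\xi_i\otimes(y_ih+hy_i).$$
The element $a$ lies in the subalgebra $S\otimes(\operatorname{End}_kM)_{\bar0}$, whose multiplication involves no signs. It is therefore an ordinary $m\times m$ matrix over the commutative ring $S$, where $m=\dim M$. Write its characteristic polynomial as
$$\chi(\lambda)=\det(\lambda-a)=\lambda^m+f_1\lambda^{m-1}+\dots+f_m,\qquad f_i\in S.$$
Since $a(x)=xh+hx=1$, we have $f_m(x)=(-1)^m\neq0$.

By the Cayley–Hamilton theorem, $\chi(a)=0$. Hence $\chi(u)\in\mathfrak n_A$, and $\chi(u)^q=0$ by (6).

The elements $u$ and $\xi_i$ are odd and of degree $1$, so they commute by (1). Thus $S[u]$ is a commutative ring of characteristic $p$, and
$$0=\chi(u)^q=u^{qm}+f_1^q\,u^{q(m-1)}+\dots+f_{m-1}^q\,u^q+f_m^q .$$
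Each $f_i^q$ lies in $R$ and so is a cocycle, while $u$ is a coboundary. Hence every term before the last is a coboundary, and therefore so is the last term $f_m^q$. By (5), $f_m^q\in J(M)$. It does not vanish at $x$, so $x\notin X(M)$. ∎

## 4. Proof of Theorem 2

Suppose that $\operatorname{projdim}_UM<\infty$. Then $\operatorname{Ext}^j_U(M,M)=0$ for large $j$, so $J(M)$ contains a power of each $\xi_i^p$. Since $0\in X(M)$ by Theorem 1, we get $X(M)=\{0\}$.

Conversely, suppose that $X(M)=\{0\}$. Every maximal ideal of $R$ is given by evaluation at a point of $\mathfrak g_{\bar1}$, since $k$ is algebraically closed. By the Nullstellensatz, there is a positive multiple $t$ of $2p$ such that
$$z_i:=\xi_i^t\in J(M)\qquad(1\le i\le n).$$
Each $z_i$ is central in $A$ by (1), and $z_i=dw_i$ for some $w_i\in A$ by (5).

Let $N$ be an arbitrary module. Put $D_0=C(\operatorname{Hom}_k(M,N))$ and $D_i=D_{i-1}/D_{i-1}z_i$. These are right dg $A$-modules, because the $z_i$ are central cocycles. As graded vector spaces,
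$$D_i=\Lambda(\theta_1,\dots,\theta_r)\otimes S/(\xi_1^t,\dots,\xi_i^t)\otimes\operatorname{Hom}_k(M,N). \tag{7}$$

By (7), multiplication by $z_i$ is an injective chain map of degree $t$ on $D_{i-1}$, with cokernel $D_i$. It induces zero on cohomology, since $vz_i=(-1)^{|v|}d(vw_i)$ for every homogeneous cocycle $v$. The long exact sequence therefore contains
$$H^{j+t-1}(D_i)\longrightarrow H^j(D_{i-1})\xrightarrow{\ 0\ }H^{j+t}(D_{i-1}),$$
and the first map is surjective for every $j$. Composing $n$ such maps gives a surjection
$$H^{j+n(t-1)}(D_n)\twoheadrightarrow H^j(D_0)=\operatorname{Ext}^j_U(M,N).$$

By (7), $D_n$ is zero in degrees greater than $r+n(t-1)$. Hence $\operatorname{Ext}_U^j(M,N)=0$ for all $j>r$ and all $N$. That is, $\operatorname{projdim}_UM\le r=\dim\mathfrak g_{\bar0}$. ∎

## 5. Consequences

For completeness we deduce the two applications given in [DK2].

**Corollary 3 (tensor product property).** *For nonzero finite-dimensional modules $M$ and $N$,*
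$$X(M\otimes N)=X(M)\cap X(N).$$

*Proof.* For odd $x$ with $[x,x]=0$, put $M_x=\ker(x|_M)/xM$. By Theorem 1 and condition (ii) of §3, $X(M)$ consists of those $x$ for which $M_x\ne0$. The Künneth formula gives $(M\otimes N)_x\cong M_x\otimes N_x$. ∎

The next result is the positive characteristic version, due to [DK2], of a theorem of Bøgvad [B].

**Corollary 4.** *Let $\mathfrak l$ be a finite-dimensional Lie superalgebra over a field $k_0$ of characteristic $p\geq3$, and let $k$ be the algebraic closure of $k_0$. Suppose that $\mathfrak g=\mathfrak l\otimes_{k_0}k$ has no nonzero odd element $x$ with $[x,x]=0$. Then $\operatorname{gldim}U(\mathfrak l)\le r=\dim\mathfrak l_{\bar0}$.*

*Proof.* By Theorems 1 and 2 for the trivial module, $H^j(\mathfrak g,-)=0$ for $j>r$. The standard complex and (4) are valid over $k_0$, and the complex commutes with extension of scalars. So $H^j(\mathfrak l,-)=0$ for $j>r$. By (4), every $\mathfrak l$-supermodule has projective dimension at most $r$.

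If $L$ is an ungraded $U(\mathfrak l)$-module, make $L\oplus L$ a supermodule as follows: even elements act by $e(v,w)=(ev,ew)$, and odd elements act by $y(v,w)=(yw,yv)$. The diagonal is a copy of $L$, and the antidiagonal is a complementary submodule. So the bound holds for $L$ too. ∎

**Remark 5.** One can also define the support of $M$ as $\operatorname{Max}(H/I)$. Here $H$ is the commutative subring of $H^\bullet(\mathfrak g,k)$ spanned by the classes whose degree and parity agree modulo $2$, and $I$ is the kernel of $-\otimes M$ on $H$. This space is homeomorphic to $X(M)$, as shown in [DK1], and the proof is short.

A cocycle $z$ representing such a class has the form $f+\nu$, with $f\in S$ and $\nu\in\mathfrak n$. These two terms commute by (1), so $z^q=f^q\in R$. Thus the injection $R/J(M)\to H/I$ contains every $q$-th power in its image, and it induces a homeomorphism of maximal spectra. Theorems 1 and 2 therefore hold for that definition as well.
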